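\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\Vp}{\overline{V}_+}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

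\begin{document}

\title{Massive particles as vacua of asymptotic photon fields:\\ a proof by free wave propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alazzawi and Dybalski proved that, in a Haag-Kastler net with positive energy, the asymptotic annihilation operators of massless bosons vanish on states of sharp positive mass and map states of mass zero to translation invariant vectors. We give a short, self-contained proof of their theorem. We express the approximating sequences through the values on the lightcone of a vector-valued solution of the free Klein-Gordon equation. A trace inequality then reduces the theorem to a computation with scalar wave packets. Lorentz covariance is not needed, and in the massive case neither is the time average.
\end{abstract}

\section{Introduction}

In Buchholz's collision theory of massless particles \cite{Bu77,Bu82}, photons are described by asymptotic fields, which are limits of observables averaged over large spheres on a lightcone. States of one electron and several photons are built by applying the creation parts of these fields to a single-electron vector. To obtain the expected scalar products, one has to know that the annihilation parts vanish on this vector. For the vacuum vector, this follows from the spectrum condition. For an electron the spectrum condition does not settle the matter, since there is energy available to be removed.

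Alazzawi and Dybalski \cite{AD15} established this property for an arbitrary Haag-Kastler net. It is the main technical result of their work and underlies their construction of the isometric wave operator for Compton scattering in the framework of Buchholz and Roberts \cite{BR14}; see \cite{DD23} for a review. In this paper we derive it from elementary properties of free waves.

\bigskip
\noindent\textbf{Results.} Let $U$ be the representation of translations and $E$ its spectral measure. The approximants of an asymptotic annihilation operator are time averages of
\begin{equation}\label{intro-mean}
-2t\int d\sigma(\bn)\,f(\bn)\,C(t,t\bn),
\end{equation}
where $f$ is a function on the unit sphere and $C$ is a smeared local operator whose energy-momentum transfer avoids the future lightcone. Let $\Psi$ be a vector of sharp mass $m$ in the domain of all powers of the Hamiltonian. We show that for $m>0$ the operators (\ref{intro-mean}) tend to zero on $\Psi$ as $t\to\infty$. For $m=0$ their time averages do so, up to a component in the range of $E(\{0\})$. The precise statement, Theorem~\ref{main}, contains both parts of \cite[Theorem~4.6]{AD15} in full generality.

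\bigskip
\noindent\textbf{Outline of the proof.} We write
\begin{equation}\label{intro-u}
C(x)\Psi=U(x)u(x),\qquad u(x):=CU(-x)\Psi .
\end{equation}
As $\Psi$ has mass $m$, the $\hil$-valued function $u$ solves the free Klein-Gordon equation, whatever the interaction may be. By an estimate of Buchholz, its initial value and the gradient of its initial value are square-integrable. A trace inequality bounds (\ref{intro-mean}), applied to $\Psi$, in terms of these data, uniformly in $t$. We may therefore replace $u$ by a convenient scalar wave times a fixed vector. If $m>0$, this wave travels slower than light and $t\,u(t,t\bn)\to0$. If $m=0$, then $t\,u(t,t\bn)$ converges, and the oscillations of $U(t,t\bn)$ remove everything except the translation invariant component.

\bigskip
\noindent\textbf{Discussion.} The proof in \cite{AD15}, which is the only earlier one known to us, has four steps beyond Buchholz's estimate. It computes a Fourier representation of the spherical means, applies the Mean Ergodic Theorem to a family of generators on $\hil\otimes L^2(\real^3)$, determines their kernels by means of Lorentz boosts, and removes energy cut-offs using the bounds of \cite{Bu90,He14}. Here the first three steps are replaced by Proposition~\ref{cone}, and the last one by a partition of unity. We also include a proof of Buchholz's estimate. Thus the only inputs are standard Fourier analysis and spectral theory, the energy-momentum transfer relation (\ref{transfer}), and Whitney's partition of unity.

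Several ingredients are borrowed. The commutator induction in Lemma~\ref{buchholz} is that of \cite[Lemma~2.2]{Bu90}, and convexity of the energy-momentum transfer is used in the same way in \cite{Du17}. The idea of treating $\bx\mapsto C(\bx)\Psi$ as an element of $L^2(\real^3;\hil)$ comes from \cite{DG14} and is central to \cite{AD15}. Our Lemma~\ref{is-wave} is a position space form of the intertwining relation used there. Comparison with free waves is a familiar tool for particle detectors \cite{DG14,Kr23}. The fact that electrons are slower than photons is exploited in non-relativistic models in \cite{FGS04} and, to prove the analogue of the present result, in \cite[Proposition~H.1]{DP19}. Finally, the limit of $t\,u(t,t\bn)$ is Friedlander's radiation field \cite{Fr62}, whose counterpart for quantum fields is studied in \cite{DH15}. Our contribution is the reduction of the theorem to the behaviour of the free wave (\ref{intro-u}) on the lightcone.

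\bigskip
\noindent\textbf{Summary.} Section~\ref{framework} fixes the assumptions. Section~\ref{preliminaries} contains the square-integrability estimate and the analysis of free waves. In Section~\ref{fields} we define the approximants and prove the theorem. Fourier conventions are listed in Appendix~\ref{conventions}.

\section{Framework}\label{framework}

\subsection{Haag-Kastler nets}

We consider a net $\mathcal O\mapsto\mathfrak A(\mathcal O)$ of von Neumann algebras on a Hilbert space $\hil$, indexed by double cones in $\real^4$. Elements of these algebras are called local. We are also given a strongly continuous unitary representation $U(x)=\e^{\ii(Hx^0-\bP\bx)}$ of translations, and we write $B(x):=U(x)BU(-x)$ and $B(\bx):=B(0,\bx)$. Of the Haag-Kastler postulates we use only the following two consequences.
\begin{enumerate}
\item[(a)] (Locality) For each local $B$ there is $\rho>0$ such that $[B(x),B^*(y)]=0$ whenever $|\bx-\by|>|x^0-y^0|+\rho$.
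\item[(b)] (Positivity of energy) The joint spectral measure $E$ of $(H,\bP)$ is supported in $\Vp=\{p\in\real^4\,|\,p^0\geq|\bp|\}$.
\end{enumerate}
For $m\geq0$ we put
\[
\omega_m(\bp):=\sqrt{\bp^2+m^2},\qquad \mathsf H_m:=\{p\,|\,p^0=\omega_m(\bp)\},\qquad D_H:=\bigcap_{n\geq1}D(H^n).
\]
By (b), the components of $\bP$ leave $D_H$ invariant, and $x\mapsto U(x)\Psi$ is smooth for $\Psi\in D_H$.

\subsection{Smeared operators}

For a bounded operator $B$ and $\phi\in S(\real^4)$ we define the weak integral $B(\phi):=\int d^4x\,\phi(x)B(x)$. It is smooth in norm under translations, and
\begin{equation}\label{smearing}
B(\phi)(\eta)=B(\phi*\eta),\qquad \partial_0B(\phi):=\partial_sB(\phi)(s,\boldsymbol 0)|_{s=0}=-B(\partial_0\phi).
\end{equation}
For Borel sets $\Delta\subset\real^4$ we have the standard energy-momentum transfer relation \cite{Ar82}
\begin{equation}\label{transfer}
B(\phi)E(\Delta)\hil\subset E\big(\overline{\Delta+\supp\wt\phi}\,\big)\hil .
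\end{equation}

\section{Preliminaries}\label{preliminaries}

\subsection{Energy bounds}

We begin with Buchholz's estimate \cite{Bu90}, keeping track of the constant. We set $\|\phi\|_*:=\int d^4x\,(1+|x|)^3|\phi(x)|$.

\begin{lemma}\label{buchholz}
Let $B$ be local and $\phi\in S(\real^4)$. Suppose that $\wt\phi$ is supported in a compact convex set $K$ with $r:=\dist(K,\Vp)>0$. Then, for $\Psi\in D_H$,
\[
\Big(\int d^3x\,\|B(\phi)(\bx)\Psi\|^2\Big)^{1/2}\leq c\,r^{-1/2}\,\|\phi\|_*\,\|(1+H)^2\Psi\|,
\]
where $c$ depends only on $B$.
\end{lemma}

\begin{proof}
Put $C_{\bx}:=B(\phi)(\bx)$. By locality, $[B(x),B^*(y^0,\by+\bz)]$ vanishes for $\bz$ outside a ball of radius $|x^0-y^0|+\rho$. Hence
\[
\gamma:=\int d^3z\,\|[C_{\boldsymbol 0},C_{\bz}^*]\|\leq c\,\|\phi\|_*^2 .
\]
Let $\mathcal N_k$ be the common kernel of all products $C_{\bx_1}\cdots C_{\bx_k}$, and let $Q:=\int_Ld^3x\,C_{\bx}^*C_{\bx}$ for a ball $L\subset\real^3$. We claim that
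\begin{equation}\label{induction}
\langle\Phi,Q\Phi\rangle\leq(k-1)\gamma\|\Phi\|^2,\qquad \Phi\in\mathcal N_k .
\end{equation}
This is clear for $k=1$. Suppose it holds for $k$ and let $\Phi\in\mathcal N_{k+1}$, so that $C_{\bx}\Phi\in\mathcal N_k$. Using $2ab\leq a^2+b^2$ and the symmetry between $\bx$ and $\by$, we get
\begin{align*}
\|Q\Phi\|^2&=\int_{L\times L}d^3x\,d^3y\,\Big(\langle C_{\bx}\Phi,[C_{\bx},C_{\by}^*]C_{\by}\Phi\rangle+\langle C_{\by}C_{\bx}\Phi,C_{\bx}C_{\by}\Phi\rangle\Big)\\
&\leq\int_{L\times L}d^3x\,d^3y\,\Big(\|[C_{\bx},C_{\by}^*]\|\,\|C_{\bx}\Phi\|^2+\|C_{\by}C_{\bx}\Phi\|^2\Big)\leq k\gamma\,\langle\Phi,Q\Phi\rangle .
\end{align*}
Since $\langle\Phi,Q\Phi\rangle^2\leq\|\Phi\|^2\|Q\Phi\|^2$, this proves (\ref{induction}) for $k+1$.

Now decompose $\Psi=\sum_{l\geq1}\Psi_l$, where $\Psi_l:=E(\{l-1\leq|p|<l\})\Psi$. By convexity, the $k$-fold sum $K+\dots+K$ equals $kK$, which has distance $kr$ from $\Vp$. So (\ref{transfer}) gives $\Psi_l\in\mathcal N_k$ for $k=\lfloor l/r\rfloor+1$. Letting $L\nearrow\real^3$ in (\ref{induction}), we obtain
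\[
\int d^3x\,\|C_{\bx}\Psi_l\|^2\leq(l/r)\,\gamma\,\|\Psi_l\|^2 .
\]
As $\|\Psi_l\|\leq c\,l^{-2}\|(1+H)^2\Psi\|$, the lemma follows by taking square roots and summing over $l$.
\end{proof}

To remove the restriction on the support we use Whitney's partition of unity \cite[Chapter~VI, \S\S1--2]{St70}, applied to the complement of $\Vp$. Let $d(p):=\dist(p,\Vp)$. There are closed cubes $K_j$ with $r_j:=\dist(K_j,\Vp)>0$ and smooth functions $\chi_j$ supported in $K_j$ with the following properties: $\sum_j\chi_j=1$ outside $\Vp$, the number of cubes containing any given point is uniformly bounded, and
\[
d(p)\leq c\,r_j,\qquad|\partial^\alpha\chi_j(p)|\leq c_\alpha\,d(p)^{-|\alpha|}\qquad\text{for }p\in K_j,
\]
with constants independent of $j$.

\begin{proposition}\label{L2}
Let $B$ be local and let $\phi\in S(\real^4)$ satisfy $\wt\phi=0$ on $\Vp$. Then $\int d^3x\,\|B(\phi)(\bx)\Psi\|^2<\infty$ for all $\Psi\in D_H$.
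\end{proposition}

\begin{proof}
Define $\phi_j$ by $\wt\phi_j=\chi_j\wt\phi$. Since $(1+|x|)^8|\phi_j(x)|\leq c\sum_{|\alpha|\leq8}\|\partial^\alpha\wt\phi_j\|_{L^1}$ and $(1+|x|)^{-5}$ is integrable, the Leibniz rule and the properties of the partition give
\[
\sum_j(1+r_j^{-1/2})\|\phi_j\|_*\leq c\sum_{|\alpha|\leq8}\int_{d>0}d^4p\,\big(1+d(p)^{-9}\big)\,|\partial^\alpha\wt\phi(p)| .
\]
All derivatives of $\wt\phi$ vanish on $\Vp$. Thus Taylor's formula yields $|\partial^\alpha\wt\phi(p)|\leq c\,d(p)^9(1+|p|)^{-5}$ for $d(p)\leq1$, and the right-hand side is finite. It follows that $B(\phi)=\sum_jB(\phi_j)$ in norm, and we may sum the bounds of Lemma~\ref{buchholz} over $j$.
\end{proof}

\subsection{Free waves on the lightcone}

Let $\mathcal W$ be the Sobolev space of $\hil$-valued functions on $\real^3$ with the norm
\[
\|w\|_{\mathcal W}^2:=\int d^3x\,\big(\|w(\bx)\|^2+\|\nabla w(\bx)\|^2\big).
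\]
It is the tensor product of the scalar Sobolev space with $\hil$. The Fourier multiplier $\e^{-\ii t\omega_m(D)}$, $D=-\ii\nabla$, acts isometrically on $\mathcal W$.

\begin{definition}
A \emph{wave of mass $m$} is a smooth function $u:\real^4\to\hil$ such that $u_t:=u(t,\cdot\,)$ satisfies $u_0\in\mathcal W$ and $u_t=\e^{-\ii t\omega_m(D)}u_0$.
\end{definition}

Let $d\sigma$ be the rotation invariant probability measure on $S^2$, and fix a bounded measurable function $f$ on $S^2$. For a wave $u$ and $t\geq0$ we put
\begin{equation}\label{I}
I_t[u]:=t\int d\sigma(\bn)\,f(\bn)\,U(t,t\bn)\,u(t,t\bn).
\end{equation}
Time averages are defined as in \cite{AD15}. We fix $0<\varepsilon<1$ and a non-negative $h\in C_0^\infty(\real)$ with support in $[-1,1]$ and integral one, and set
\[
h_t(t'):=t^{-\varepsilon}h\big(t^{-\varepsilon}(t'-t)\big),\qquad t\geq1 .
\]
The support of $h_t$ lies in $[0,\infty)$ and moves to infinity with $t$.

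\begin{proposition}\label{cone}
Let $u$ be a wave of mass $m$. Then:
\begin{enumerate}
\item[(a)] For $m=0$, $\ \lim_{t\to\infty}(1-E(\{0\}))\int dt'\,h_t(t')\,I_{t'}[u]=0$.
\item[(b)] For $m>0$, $\ \lim_{t\to\infty}I_t[u]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Any smooth $\hil$-valued function $v$ on $[t,\infty)$ satisfies $\|v(t)\|^2\leq\int_t^\infty ds\,(\|v\|^2+\|v'\|^2)$, as one sees by integrating the derivative of $\|v\|^2$. We apply this to $v(s)=u(t,s\bn)$, use $t^2\leq s^2$ and integrate over $\bn$. This gives the trace inequality
\[
t^2\int d\sigma(\bn)\,\|u(t,t\bn)\|^2\leq\|u_t\|_{\mathcal W}^2=\|u_0\|_{\mathcal W}^2 .
\]
Hence $\|I_t[u]\|\leq\|f\|_\infty\|u_0\|_{\mathcal W}$ for all $t\geq0$. By linearity and approximation, it therefore suffices to treat $u(x)=\varphi(x)\Phi$, where $\Phi\in\hil$ and $\varphi$ runs through a family of scalar waves whose initial values span a dense subspace of the scalar Sobolev space.

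(a) We take the waves
\[
\varphi_{\ba}(t,\bx):=\frac1{4\pi}\int\frac{d^3p}{|\bp|}\,\e^{-(1+\ii t)|\bp|+\ii\bp(\bx-\ba)}=\frac1{|\bx-\ba|^2+(1+\ii t)^2},\qquad\ba\in\real^3 .
\]
Their initial values are the translates of one function, whose Fourier transform is nowhere zero, so they span a dense subspace. On the lightcone,
\[
t\,\varphi_{\ba}(t,t\bn)=\frac t{2t(\ii-\bn\ba)+1+|\ba|^2}\ \longrightarrow\ \frac1{2(\ii-\bn\ba)}=:F(\bn)
\]
uniformly in $\bn$. Thus, up to a term which tends to zero, the time average of $I_t[\varphi_{\ba}\Phi]$ equals $\kappa_t(H,\bP)\Phi$, where
\[
\kappa_t(p):=\int d\sigma(\bn)\,f(\bn)F(\bn)\int dt'\,h_t(t')\,\e^{\ii t'(p^0-\bn\bp)} .
\]
The inner integral is bounded by one. By the Riemann-Lebesgue lemma it tends to zero if $p^0\neq\bn\bp$, and for each $p\neq0$ this condition holds for almost all $\bn$. So the functions $\kappa_t$ are uniformly bounded and tend to zero at every $p\neq0$. By the spectral theorem, $(1-E(\{0\}))\kappa_t(H,\bP)\Phi\to0$.

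(b) We take the waves with $\wt\varphi_0\in C_0^\infty(\real^3)$, for which
\[
\varphi(t,t\bn)=(2\pi)^{-3/2}\int d^3p\,\e^{\ii t(\bn\bp-\omega_m(\bp))}\,\wt\varphi_0(\bp).
\]
The derivative of $\bn\bp-\omega_m(\bp)$ in the direction $\bn$ is at least $1-|\bp|/\omega_m(\bp)$, which has a positive lower bound on $\supp\wt\varphi_0$. Two integrations by parts in this direction give $|\varphi(t,t\bn)|\leq c\,t^{-2}$ uniformly in $\bn$. Hence $I_t[\varphi\Phi]=O(t^{-1})$.
\end{proof}

\section{Asymptotic photon fields}\label{fields}

\subsection{Spherical means}

Let $A=B(g)$, where $B$ is local and $g\in S(\real^4)$. Following \cite{Bu82,AD15}, we define the approximants of the asymptotic field by
\[
A_t\{f\}:=-2t\int d\sigma(\bn)\,f(\bn)\,(\partial_0A)(t,t\bn),\qquad\bar A_t\{f\}:=\int dt'\,h_t(t')\,A_{t'}\{f\}.
\]
The operators considered in \cite[Theorem~4.6]{AD15} form the special case in which $f$ is smooth, $B$ is smooth in norm under translations, and $g$ is a fifth timelike derivative of a Schwartz function.

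The next lemma links these operators with free waves.

\begin{lemma}\label{is-wave}
Let $C=B(\phi)$, with $B$ and $\phi$ as in Proposition~\ref{L2}, and let $\Psi\in E(\mathsf H_m)\hil\cap D_H$. Then $u(x):=CU(-x)\Psi$ is a wave of mass $m$.
\end{lemma}

\begin{proof}
The function $u$ is smooth, with $\|u_0(\bx)\|=\|C(\bx)\Psi\|$ and $\|\partial_ju_0(\bx)\|=\|C(\bx)P^j\Psi\|$. So $u_0\in\mathcal W$ by Proposition~\ref{L2}. Since $\Psi$ has mass $m$, for any $\Phi\in\hil$ we have
\[
\langle\Phi,u(t,\bx)\rangle=\int d\mu(\bp)\,\e^{-\ii t\omega_m(\bp)+\ii\bp\bx},
\]
where $\mu$ is the finite complex spectral measure of $\bP$ between $C^*\Phi$ and $\Psi$. At $t=0$ the left-hand side is square-integrable in $\bx$, so $\mu$ has a square-integrable density. The formula then says that $\langle\Phi,u_t\rangle=\e^{-\ii t\omega_m(D)}\langle\Phi,u_0\rangle$. As the values of $u$ lie in a separable subspace of $\hil$, we conclude that $u_t=\e^{-\ii t\omega_m(D)}u_0$.
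\end{proof}

\subsection{Asymptotic vacuum structure}

We can now state and prove the theorem.

\begin{theorem}\label{main}
Let $A=B(g)$, with $B$ local and $g\in S(\real^4)$, and let $f$ be a bounded measurable function on $S^2$. Suppose that $\eta\in S(\real^4)$ satisfies $\wt\eta=0$ on $\Vp$ and that $\Psi\in E(\mathsf H_m)\hil\cap D_H$. Then:
\begin{enumerate}
\item[(a)] For $m=0$, $\ \lim_{t\to\infty}(1-E(\{0\}))\,\bar A_t\{f\}(\eta)\Psi=0$.
\item[(b)] For $m>0$, $\ \lim_{t\to\infty}A_t\{f\}(\eta)\Psi=0$, and hence $\lim_{t\to\infty}\bar A_t\{f\}(\eta)\Psi=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $C:=(\partial_0A)(\eta)$. By (\ref{smearing}), $C=B(\phi)$ with $\phi=-\partial_0(g*\eta)$, and $\wt\phi=(2\pi)^2\ii p^0\,\wt g\,\wt\eta$ vanishes on $\Vp$. By Lemma~\ref{is-wave}, $u(x):=CU(-x)\Psi$ is a wave of mass $m$. Since $C(x)\Psi=U(x)u(x)$, we have
\[
A_t\{f\}(\eta)\Psi=-2t\int d\sigma(\bn)\,f(\bn)\,C(t,t\bn)\Psi=-2\,I_t[u].
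\]
Both statements now follow from Proposition~\ref{cone}.
\end{proof}

\begin{remark}
The same wave gives a rate of convergence for $m>0$. Let $e:=\|\partial_tu\|^2+\|\nabla u\|^2+m^2\|u\|^2$ be its energy density. The Klein-Gordon equation gives $\partial_te=2\,\mathrm{div}\,\mathrm{Re}\langle\partial_tu,\nabla u\rangle$, and therefore
\[
\frac d{dt}\int_{|\bx|\leq t}d^3x\,e=4\pi t^2\int d\sigma(\bn)\,\big(e+2\,\mathrm{Re}\langle\partial_tu,\bn\nabla u\rangle\big)(t,t\bn)\geq4\pi m^2t^2\int d\sigma(\bn)\,\|u(t,t\bn)\|^2 .
\]
By Lemma~\ref{is-wave}, applied to $\Psi$ and $H\Psi$, both $u$ and $\partial_tu$ are waves, so $\int d^3x\,e$ is bounded in $t$. Consequently $\int_0^\infty dt\,\|I_t[u]\|^2<\infty$, and the Cauchy-Schwarz inequality yields $\|\bar A_t\{f\}(\eta)\Psi\|=O(t^{-\varepsilon/2})$.
\end{remark}

In \cite[Proposition~4.4]{AD15} the annihilation part of the asymptotic field is obtained on $D_H$ as
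\begin{equation}\label{annihilator}
A^{\out}\{f\}^-\Psi=\lim_{k\to\infty}\lim_{t\to\infty}\bar A_t\{f\}(\eta_k)\Psi ,
\end{equation}
where the $\wt\eta_k\in C_0^\infty(\real^4)$ are supported in a half-space $\{n_\mu p^\mu<0\}$ with $n$ timelike and future directed. This half-space does not meet $\Vp$, so Theorem~\ref{main} applies to each $\eta_k$.

\begin{corollary}
Let $\Psi\in E(\mathsf H_m)\hil\cap D_H$ and suppose that the limits in (\ref{annihilator}) exist. Then:
\begin{enumerate}
\item[(a)] For $m=0$, $\ A^{\out}\{f\}^-\Psi\in E(\{0\})\hil$.
\item[(b)] For $m>0$, $\ A^{\out}\{f\}^-\Psi=0$.
\end{enumerate}
\end{corollary}

This is the form in which the theorem is applied in \cite{AD15}. Part (a) enters the proof of the canonical commutation relations, and part (b) then gives the isometry of the Compton wave operator. Those applications, and the construction of the asymptotic fields on which they rest, are not revisited here.

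\appendix

\section{Conventions}\label{conventions}

\begin{enumerate}
\item On $\real^4$ we use $\wt\phi(p)=(2\pi)^{-2}\int d^4x\,\e^{\ii(p^0x^0-\bp\bx)}\phi(x)$.
\item On $\real^3$ we use $\wt w(\bp)=(2\pi)^{-3/2}\int d^3x\,\e^{-\ii\bp\bx}w(\bx)$.
\item The norms $|x|$, $|p|$ and all distances are Euclidean.
\item Scalar products are linear in the second argument. Constants $c$ may change from line to line.
\end{enumerate}

\end{document}
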